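\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Levi}{\mathcal{L}}

\begin{document}

\title[Bisectional curvature on vector bundles over complex tori]{Nonnegative bisectional curvature on total spaces of vector bundles over complex tori}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Wu and Yang on complete K\"ahler metrics with nonnegative bisectional curvature on total spaces of vector bundles over elliptic curves and of line bundles over complex tori. The flatness of the bundle follows from the Bochner formula and integration by parts on a ball bundle. The explicit form of the metric then follows from Liouville's theorem on $\mathbb{C}$.

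No splitting theorem, heat equation, or classification of vector bundles is used. The proof works in every rank over every complex torus, and it does not need completeness. For flatness, a Hermitian metric near the zero section is enough.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Total spaces with nonnegative curvature: two examples}
This note concerns metrics of nonnegative bisectional curvature on the total space $X$ of a holomorphic vector bundle $\pi: E\to M$ of rank $r$. Unless stated otherwise, the base is a compact complex torus $M=\C^m/\Gamma$ with linear coordinates $z=(z^1,\dots,z^m)$. All metrics are smooth. We say that a Hermitian metric $g$ has $BI\geq 0$ if the Chern curvature of $(T^{1,0}X,g)$ is Griffiths semipositive. For a K\"ahler metric this is the usual condition. Two examples show what can be expected.

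\subsubsection{Unitary flat bundles}
A homomorphism $\alpha:\Gamma\to U(r)$ defines a \emph{unitary flat} bundle over $M$, with total space
\begin{equation}\label{Xalpha}
X_\alpha=(\C^m\times\C^r)/\Gamma,\qquad \gamma\cdot(z,\xi)=(z+\gamma,\alpha(\gamma)\xi).
\end{equation}
Choose the following data:
\begin{itemize}
\item a constant positive definite Hermitian matrix $(C_{j\bar k})$ of size $m$;
\item a holomorphic map $\varphi:\C^r\to\C^m$ with $\varphi(0)=0$ and $\varphi\circ\alpha(\gamma)=\varphi$ for all $\gamma\in\Gamma$;
\item a K\"ahler form $\eta$ on $\C^r$ which is invariant under $\alpha(\Gamma)$.
\end{itemize}
They define a K\"ahler form on $X_\alpha$ by
\begin{equation}\label{model}
\omega=\sqrt{-1}\sum_{j,k}C_{j\bar k}\,d\bigl(z^j+\varphi^j(\xi)\bigr)\wedge d\overline{\bigl(z^k+\varphi^k(\xi)\bigr)}+\eta .
\end{equation}
The map $F(z,\xi)=(z-\varphi(\xi),\xi)$ commutes with $\Gamma$, so it defines an automorphism of $X_\alpha$, and
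\begin{equation}\label{product}
F^*\omega=\sqrt{-1}\sum_{j,k}C_{j\bar k}\,dz^j\wedge d\overline{z^k}+\eta .
\end{equation}
Thus $\omega$ is complete, is flat, or has $BI\geq0$ exactly when $\eta$ has the same property.

\subsubsection{A positive line bundle over the projective line}\label{P1example}
The total space of $\mathcal{O}(1)\to\mathbb{CP}^1$ is the complement of a point in $\mathbb{CP}^2$. It carries the Fubini--Study metric, which has positive bisectional curvature and is incomplete there. Over a general base, then, a proof that $BI\geq 0$ forces $E$ to be flat has to use the geometry at infinity.

\subsubsection{A guiding question}
A torus differs from $\mathbb{CP}^1$ in having a frame of holomorphic $1$-forms. Under $BI\geq0$, their squared norms are plurisubharmonic (PSH) functions on $X$, whether or not the metric is complete.

\begin{question}\label{guide}
Do these functions alone force $E$ to be unitary flat, and the metric to be of the form \eqref{model}?
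\end{question}

\subsection{Statement of main results}
Let $H$ be a Hermitian form on $\C^m$ with $\operatorname{Im}H(\Gamma,\Gamma)\subset\mathbb{Z}$, and let $\alpha:\Gamma\to S^1$ satisfy $\alpha(\gamma+\gamma')=(-1)^{\operatorname{Im}H(\gamma,\gamma')}\alpha(\gamma)\alpha(\gamma')$. The Appell--Humbert line bundle $L(H,\alpha)$ is the quotient of $\C^m\times\C$ by
\begin{equation}\label{AH}
\gamma\cdot(z,\xi)=\bigl(z+\gamma,\ \alpha(\gamma)e^{\pi H(z,\gamma)+\frac{\pi}{2}H(\gamma,\gamma)}\xi\bigr).
\end{equation}
Our purpose is to give a simple proof of the main theorem of \cite{WY}, which reads as follows.

\begin{theorem}[Wu--Yang \cite{WY}]\label{main}
Suppose that the total space $X$ of $E\to M$ carries a complete K\"ahler metric $\omega$ with $BI\geq0$.
\begin{enumerate}[label=(\arabic*)]
\item If $M$ is an elliptic curve, then $E$ is a direct sum of line bundles of degree zero, and $X$ has a complete flat K\"ahler metric.
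\item If $m$ is arbitrary and $E=L(H,\alpha)$, then $H=0$.
\item In the situation of (2), and in the coordinates of \eqref{AH},
\begin{equation}\label{lineform}
\omega=\sqrt{-1}\Bigl(\widetilde u(\xi)\,d\xi\wedge d\overline\xi+\sum_{l=1}^m df_l\wedge d\overline{f_l}\Bigr),\qquad f_l=\sum_{j=1}^m c_{lj}\bigl(z^j+\varphi^j(\xi)\bigr).
\end{equation}
Here $(c_{lj})$ is a constant invertible matrix, each $\varphi^j$ is entire, and $\widetilde u|d\xi|^2$ is a complete metric on $\C$ with $\ln\widetilde u$ superharmonic. The functions $\varphi^j$ and $\widetilde u$ are invariant under $\xi\mapsto\alpha(\gamma)\xi$, and $\omega$ is flat if and only if $\widetilde u$ is constant.

When $m=1$ and $\Gamma=\mathbb{Z}+\mathbb{Z}\tau$, write $\alpha(1)=e^{2\pi i\theta_1}$ and $\alpha(\tau)=e^{2\pi i\theta_2}$. Then, for a constant $C>0$,
\[
\omega=\sqrt{-1}\Bigl(C\,d(z+\varphi(\xi))\wedge d\overline{(z+\varphi(\xi))}+\widetilde u(\xi)\,d\xi\wedge d\overline\xi\Bigr),
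\]
and there are two cases.
\begin{enumerate}[label=(\roman*)]
\item If $\theta_1$ or $\theta_2$ is irrational, then $\varphi=0$ and $\widetilde u$ depends only on $|\xi|$.
\item Otherwise let $k$ be the least positive integer with $k\theta_1,k\theta_2\in\mathbb{Z}$. Then $\varphi$ is an entire function of $\xi^k$, and $\widetilde u(e^{2\pi i/k}\xi)=\widetilde u(\xi)$.
\end{enumerate}
In all cases, flat or not, some $F\in\operatorname{Aut}(X)$ presents $X$ as the total space of a line bundle isomorphic to $E$, and $F^*\omega$ is a product metric in local trivializations.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{WY}, parts (2) and (3) are proved under the extra hypothesis that the universal cover splits off a Euclidean factor $\C^m$. The authors then observe that \cite[Theorem 1.2]{CMS} makes this hypothesis unnecessary. We use neither the hypothesis nor \cite{CMS}. The separate expression for flat metrics in \cite{WY} is obtained from \eqref{lineform} by taking $\widetilde u$ constant and relabeling the functions $f_1,\dots,f_m,\widetilde u^{1/2}\xi$.
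\end{remark}

Theorem \ref{main} follows quickly from the next two statements, which answer Question \ref{guide} affirmatively. Neither assumes completeness.

\begin{theorem}\label{flat}
Let $E$ be a holomorphic vector bundle over a compact complex torus. If some neighborhood of the zero section carries a Hermitian metric with $BI\geq0$, then $E$ is unitary flat.
\end{theorem}

\begin{theorem}\label{normal}
Every K\"ahler metric with $BI\geq0$ on $X_\alpha$ has the form \eqref{model}.
\end{theorem}

\subsection{Further discussions}
We know of two earlier proofs. For part (1), Wu--Yang \cite{WY} decompose $E$ into indecomposable summands. They apply Hartshorne's ampleness criterion \cite{Hartshorne} and Umemura's theorem \cite{Umemura} to the summands of positive degree, and reach a contradiction with a nonconstant PSH function supplied by \cite{Wu} or \cite{NT}. Parts (2) and (3) are treated separately, by a case analysis of the assumed splitting.

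Wang \cite[Theorems 1.1(2) and 1.4]{Wang} proves flatness and a product normal form over any compact base. For \emph{complete K\"ahler} metrics, Theorems \ref{flat} and \ref{normal} are therefore special cases of that work. Wang's proof starts from the Ni--Tam theorem \cite{NT} on the heat deformation of the Busemann function. It continues with the de Rham decomposition, the rigidity of harmonic functions of linear growth, a homology argument, and Yau's Liouville theorem. The proof below needs none of these. It is specific to tori, and does not recover Wang's theorem for other bases.

Several ingredients come from earlier work. The semipositivity of $E$ as a normal bundle is the first step in \cite{WY}. The shear $F$, and the use of Liouville's theorem on the slices $\{\xi=\text{const}\}$ followed by the K\"ahler condition, are also from \cite{WY}. We apply Liouville's theorem to the inverse metric, which is what removes the need for a splitting. The Bochner technique for holomorphic $1$-forms is classical on compact manifolds with $BI\geq0$; see Howard--Smyth--Wu \cite{HSW}, and see Hosono--Iwai--Matsumura \cite{HIM} for related splitting results under Griffiths semipositivity. Computing with the Chern connection on a total space follows Calabi \cite{Calabi}. Integration by parts with horizontal and curvature-weighted vertical derivatives was used by Gray \cite{Gray} on unit tangent bundles. The contribution of this note is the combination of Lemma \ref{horizontal} with the identity \eqref{key}.

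Section \ref{sec2} proves Theorem \ref{flat}. Section \ref{sec3} proves Theorem \ref{normal} and deduces Theorem \ref{main}.

\section{Flatness via integration on a ball bundle}\label{sec2}

In this section we prove Theorem \ref{flat}. Hermitian products are linear in the first argument. For a smooth function $u$ and a $(1,0)$-vector $w$, we write $\Levi u(w)=\sum u_{A\bar B}w^A\overline{w^B}$ for the Levi form. We use two textbook facts on Hermitian holomorphic bundles; see \cite[Chapters I and III]{Kobayashi}.

First, a quotient of a Griffiths semipositive bundle is Griffiths semipositive in the quotient metric. Second, a holomorphic section $s$ satisfies the Bochner formula $\Levi|s|^2(w)=|\nabla_ws|^2-\langle R(w,\overline w)s,s\rangle$, where $\nabla$ is the Chern connection and $R$ is its curvature. If $g$ has $BI\geq0$, the cotangent bundle is Griffiths seminegative, so
\begin{equation}\label{bochner}
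\Levi|\theta|_g^2(w)\geq|\nabla_w\theta|_g^2\qquad\text{for every holomorphic $1$-form }\theta.
\end{equation}

Let $h$ be a Hermitian metric on $E$. In a local holomorphic frame we write $\langle\xi,\xi'\rangle_h=(\xi')^*h\,\xi$, where $\xi,\xi'$ are column vectors. The Chern connection and curvature of $h$ are given by $A_j=h^{-1}\partial_jh$ and $R_{j\bar k}=-\partial_{\bar k}A_j$, where $\partial_j=\partial/\partial z^j$. The horizontal lift of $\partial_j$ is the globally defined $(1,0)$-vector field
\[
D_j=\frac{\partial}{\partial z^j}-\sum_a(A_j\xi)^a\frac{\partial}{\partial\xi^a}
\]
on $X$. Put $t=|\xi|_h^2$ and $B=\{t\leq1\}$. Let $d\mu$ be the measure on $X$ given by Lebesgue measure on $M$ and the Lebesgue measure of $h$ on the fibers. We also write $dz^j$ for $\pi^*dz^j$.

\begin{lemma}\label{formulas}
Let $u$ be a smooth complex function near $B$. Then
\begin{align}
\int_B\overline{D}_ju\,d\mu&=0,\label{div}\\
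\overline{D}_jD_ju&=\Levi u(D_j)+\sum_a(R_{j\bar j}\xi)^a\frac{\partial u}{\partial\xi^a},\label{levi}\\
\nabla_{\overline{D}_k}\partial t&=-\sum_j\langle R_{j\bar k}\xi,\xi\rangle_h\,dz^j.\label{dt}
\end{align}
In \eqref{dt}, $\nabla$ is the Chern connection of any Hermitian metric near $B$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{formulas}]
Consider the horizontal lift of a constant real vector field on $M$. Its flow $\Phi_s$ is parallel transport, so it covers a translation and is unitary on the fibers. Hence it preserves $B$ and $d\mu$, and $\int_Bu\circ\Phi_s\,d\mu$ has zero derivative in $s$. Since $\overline{D}_j$ is a complex linear combination of two such lifts, \eqref{div} follows.

Now fix $p\in M$ and a holomorphic frame with $h(p)=I$ and $dh(p)=0$. At $p$ we have $A_j=0$ and $R_{j\bar k}=-\partial_j\partial_{\bar k}h$. Along the fiber $E_p$ we thus have $D_k=\partial_k$, and $\nabla_{\overline{D}_k}$ acts on a $(1,0)$-form by applying $\partial_{\bar k}$ to its coefficients. We obtain \eqref{levi} and \eqref{dt} by differentiating
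\[
D_ju=\partial_ju-\sum_a(A_j\xi)^a\frac{\partial u}{\partial\xi^a},\qquad
\partial t=\sum_j\xi^*(\partial_jh)\xi\,dz^j+\xi^*h\,d\xi .\qedhere
\]
\end{proof}

The next lemma plays the role of the maximum principle on a compact manifold.

\begin{lemma}\label{horizontal}
Suppose that $(E,h)$ is Griffiths semipositive and that $u$ is smooth and PSH near $B$. Then $\Levi u(D_j)=0$ on $B$ for every $j$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{horizontal}]
On a fiber $E_p$, choose unitary coordinates in which $R_{j\bar j}$ is diagonal, with eigenvalues $\lambda_a\geq0$. The function $1-t$ vanishes on the boundary of the ball $B_p=B\cap E_p$, and $\xi^a=-\partial(1-t)/\partial\overline{\xi^a}$. Integration by parts gives
\[
\int_{B_p}\sum_a(R_{j\bar j}\xi)^a\frac{\partial u}{\partial\xi^a}
=\sum_a\lambda_a\int_{B_p}(1-t)\frac{\partial^2u}{\partial\xi^a\,\partial\overline{\xi^a}}\geq0 .
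\]
Now integrate \eqref{levi} over $B$. The left side has integral zero by \eqref{div}, so $\int_B\Levi u(D_j)\,d\mu\leq0$. The integrand is continuous and nonnegative, hence zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
Let $g$ be the given metric. There are two steps.

\vskip 0.2cm
\textbf{Step 1:} The forms $dz^k$ are parallel in the directions $D_j$.
\vskip 0.2cm

Identify $M$ with the zero section. Then $E=T^{1,0}X|_M/T^{1,0}M$, so the quotient metric $h$ on $E$ is Griffiths semipositive. After multiplying $h$ by a large constant, we may assume that $B$ lies in the domain of $g$. By \eqref{bochner}, the function $|dz^k|_g^2$ is PSH. Lemma \ref{horizontal} and \eqref{bochner} then give
\begin{equation}\label{parallel}
\nabla_{D_j}dz^k=0\quad\text{on }B.
\end{equation}

\vskip 0.2cm
\textbf{Step 2:} The curvature of $h$ vanishes.
\vskip 0.2cm

By metric compatibility, \eqref{dt}, and \eqref{parallel}, we have on $B$
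\begin{equation}\label{key}
\begin{aligned}
\sum_k\overline{D}_k\langle\partial t,dz^k\rangle_g
&=\sum_k\Bigl(\langle\nabla_{\overline{D}_k}\partial t,dz^k\rangle_g+\langle\partial t,\nabla_{D_k}dz^k\rangle_g\Bigr)\\
&=-\sum_{j,k}\langle R_{j\bar k}\xi,\xi\rangle_h\,\langle dz^j,dz^k\rangle_g .
\end{aligned}
\end{equation}
The Hermitian matrix $P=(\langle R_{j\bar k}\xi,\xi\rangle_h)$ is positive semidefinite, and the Gram matrix $G=(\langle dz^j,dz^k\rangle_g)$ is positive definite. So the last sum, which equals $\operatorname{tr}(PG^{T})$, is nonnegative and vanishes only where $P=0$. Its integral over $B$ is zero by \eqref{div}. Hence $P=0$ on $B$, and polarization in $\xi$ gives $R_{j\bar k}=0$.

The pullback of $E$ to $\C^m$ now has a parallel unitary frame. This frame is holomorphic, and it identifies $E$ with the bundle \eqref{Xalpha} for some $\alpha:\Gamma\to U(r)$.
\end{proof}

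\begin{remark}
It matters that the torus is the zero section of a vector bundle. A smooth cubic in $\mathbb{CP}^2$ has a neighborhood with $BI\geq0$, although its normal bundle has degree $9$. The example in Subsection \ref{P1example} shows that the base cannot be replaced by an arbitrary compact K\"ahler manifold.
\end{remark}

\section{K\"ahler metrics with \texorpdfstring{$BI\geq0$}{BI >= 0} on the total spaces}\label{sec3}

In this section we determine the metrics on $X_\alpha$, and then read off Theorem \ref{main}. Metrics on $X_\alpha$ are identified with $\Gamma$-invariant metrics on $\C^m\times\C^r$. Indices $j,k$ refer to $z$, and the index $a$ refers to $\xi$.

\begin{proof}[Proof of Theorem \ref{normal}]
Let $g$ be the metric and $\omega$ its K\"ahler form.

\vskip 0.2cm
\textbf{Step 1:} The coefficients of $g$ do not depend on $z$.
\vskip 0.2cm

Let $\theta$ be a $(1,0)$-form with constant coefficients on $\C^m\times\C^r$. By \eqref{bochner}, $|\theta|_g^2$ is PSH. Both $g$ and the Euclidean metric are $\Gamma$-invariant, and each region $\{|\xi|\leq c\}$ has compact quotient. The two metrics are therefore uniformly equivalent on such a region, and $|\theta|_g^2$ is bounded there. A bounded subharmonic function on $\C$ is constant, so $|\theta|_g^2$ is constant on every complex line in $\C^m\times\{\xi\}$. By polarization in $\theta$, the inverse matrix of $g$ is independent of $z$, and so is $g$.

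\vskip 0.2cm
\textbf{Step 2:} The condition $d\omega=0$ gives \eqref{model}.
\vskip 0.2cm

Consider the $(1,0)$-forms
\[
\sigma_k=\sqrt{-1}\,\iota_{\partial/\partial\overline{z^k}}\,\omega=\sum_jg_{j\bar k}\,dz^j+\sum_ag_{a\bar k}\,d\xi^a .
\]
They are closed by Cartan's formula and Step 1. Hence their coefficients are holomorphic functions of $\xi$, and $\partial g_{j\bar k}/\partial\xi^a=\partial g_{a\bar k}/\partial z^j=0$. Thus $C_{j\bar k}=g_{j\bar k}$ is a constant positive definite matrix, and $\sum_ag_{a\bar k}\,d\xi^a$ is the differential of an entire function on $\C^r$. Since $(C_{j\bar k})$ is invertible, there is a holomorphic map $\varphi:\C^r\to\C^m$ with $\varphi(0)=0$ and
\[
\sigma_k=\sum_jC_{j\bar k}\,d(z^j+\varphi^j).
\]
The group $\Gamma$ preserves $\omega$ and $\partial/\partial\overline{z^k}$, so it preserves $\sigma_k$. It also preserves $dz^j$, and therefore $d\varphi$. So $\varphi\circ\alpha(\gamma)-\varphi$ is constant, and it vanishes at $\xi=0$.

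Define $\eta$ by \eqref{model}. It is a closed, real, $\Gamma$-invariant $(1,1)$-form whose coefficients depend only on $\xi$. By the formula for $\sigma_k$ it contains no $d\overline{z^k}$, and being real it contains no $dz^k$. Thus $\eta$ is an $\alpha(\Gamma)$-invariant form on $\C^r$. It is positive because it is the restriction of $\omega$ to the graph $\{z=-\varphi(\xi)\}$.
\end{proof}

\begin{proof}[Proof of parts (1) and (2) of Theorem \ref{main}]
By Theorem \ref{flat}, $E$ is given by a unitary representation of $\Gamma$. Commuting unitary matrices are simultaneously diagonalizable, so $E$ is a direct sum of unitary flat line bundles. Over an elliptic curve these have degree zero. The Euclidean metric on $\C^m\times\C^r$ descends to a complete flat K\"ahler metric on $X$. This proves (1).

For (2), the function $e^{-\pi H(z,z)}|\xi|^2$ is invariant under \eqref{AH}. So the flat metric on $L(H,\alpha)$ equals $e^{-\pi H(z,z)-\psi}|\xi|^2$ for a smooth function $\psi$ on $M$. Flatness says that $\pi H_{j\bar k}+\partial_j\partial_{\bar k}\psi=0$, where $(H_{j\bar k})$ is the matrix of $H$. Integrating over $M$ gives $H=0$.
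\end{proof}

\begin{proof}[Proof of part (3) of Theorem \ref{main}]
Since $H=0$, the map $\alpha$ is a character, and \eqref{AH} is the action \eqref{Xalpha} with $r=1$. Apply Theorem \ref{normal}, and write $\eta=\sqrt{-1}\,\widetilde u\,d\xi\wedge d\overline\xi$ and $C_{j\bar k}=\sum_lc_{lj}\overline{c_{lk}}$. This gives \eqref{lineform}, with $\varphi$ and $\widetilde u$ invariant under $\alpha(\Gamma)$.

By \eqref{product}, the metric $\widetilde u|d\xi|^2$ is complete and has nonnegative Gauss curvature. The latter means that $\ln\widetilde u$ is superharmonic. If $\omega$ is flat, then $\widetilde u|d\xi|^2$ is complete and flat. It is then the pullback of the Euclidean metric by a biholomorphism of $\C$. Such a map is affine, so $\widetilde u$ is constant. The converse is clear.

By continuity, $\varphi$ and $\widetilde u$ are invariant under the closure of $\alpha(\Gamma)$ in $S^1$. In case (i) this closure is $S^1$. Then $\widetilde u$ is radial, and $\varphi=\varphi(0)=0$ by its Taylor expansion. In case (ii) the closure is the group of $k$-th roots of unity. Then $\widetilde u$ has the stated symmetry, and the Taylor series of $\varphi$ contains only powers of $\xi^k$.

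Finally, take $F(z,\xi)=(z-\varphi(\xi),\xi)$. If $U\subset M$ is an evenly covered open set, \eqref{product} shows that $F^*\omega$ is a product metric on $\pi^{-1}(U)\cong U\times\C$. Transporting the bundle structure by $F$ presents $X$ as the total space of a line bundle isomorphic to $E$, with projection $\pi\circ F^{-1}$. In the transported trivializations, $\omega$ itself is a product.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Calabi}
E. Calabi, \emph{M\'etriques k\"ahl\'eriennes et fibr\'es holomorphes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 269--294.

\bibitem{CMS}
A. Cucinotta, M. Magnabosco, and D. Semola, \emph{New topological restrictions for spaces with nonnegative Ricci curvature}, arXiv:2601.14231.

\bibitem{Gray}
A. Gray, \emph{Compact K\"ahler manifolds with nonnegative sectional curvature}, Invent. Math. \textbf{41} (1977), 33--43.

\bibitem{Hartshorne}
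R. Hartshorne, \emph{Ample vector bundles on curves}, Nagoya Math. J. \textbf{43} (1971), 73--89.

\bibitem{HIM}
G. Hosono, M. Iwai, and S. Matsumura, \emph{On projective manifolds with pseudo-effective tangent bundle}, arXiv:1908.06421.

\bibitem{HSW}
A. Howard, B. Smyth, and H. Wu, \emph{On compact K\"ahler manifolds of nonnegative bisectional curvature, I}, Acta Math. \textbf{147} (1981), 51--56.

\bibitem{Kobayashi}
S. Kobayashi, \emph{Differential geometry of complex vector bundles}, Princeton University Press, 1987.

\bibitem{NT}
L. Ni and L.-F. Tam, \emph{Plurisubharmonic functions and the structure of complete K\"ahler manifolds with nonnegative curvature}, J. Differential Geom. \textbf{64} (2003), 457--524.

\bibitem{Umemura}
H. Umemura, \emph{Some results in the theory of vector bundles}, Nagoya Math. J. \textbf{52} (1973), 97--128.

\bibitem{Wang}
X. Wang, \emph{Holomorphic bisectional curvature on total spaces of holomorphic vector bundles}, arXiv:2610.15271.

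\bibitem{Wu}
H. Wu, \emph{An elementary method in the study of nonnegative curvature}, Acta Math. \textbf{142} (1979), 57--78.

\bibitem{WY}
Hanyu Wu and Bo Yang, \emph{K\"ahler geometry on total spaces of vector bundles over elliptic curves}, arXiv:2511.08906, revised version of 2026.

\end{thebibliography}

\end{document}
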